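\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lc}{\mathcal{L}}
\renewcommand{\d}{{\rm d}}

\begin{document}

\title{\textbf{Bistable invasion with an evolving Allee threshold: a short proof of evolutionary rescue}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the reaction-diffusion system of Kanarek and Webb, which couples a population density to an evolving {\it Allee threshold}. Alfaro and Ducrot proved that it exhibits {\it evolutionary rescue}: every nontrivial population persists, and it invades the whole line if the initial threshold is below $1/2$. We give a short, self-contained proof of their theorem. It uses the weak maximum principle, the heat kernel, one integration against a cosine and one explicit subsolution. We also show that the solution is unique, and that localized populations invade whatever the initial threshold.

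\vspace{0.2in}\noindent\textbf{Key words}. Allee effect, evolutionary rescue, reaction-diffusion system, Fujita blow-up, explicit subsolution.

\vspace{0.1in}\noindent\textbf{2020 Mathematics Subject Classification}. 35K57, 35B40, 92D15.
\end{abstract}

\section{Introduction}\label{s:intro}

This note is about the large time behaviour of the system
\begin{equation}\label{pb}
\begin{cases}
u_t=u_{xx}+u(u-a^2)(1-u),& t>0,\ x\in\R,\\[3pt]
a_t=a_{xx}+2a_x\dfrac{u_x}{u}-\varepsilon(1-u)a,& t>0,\ x\in\R,
\end{cases}
\end{equation}
in which $\varepsilon>0$ is fixed. The initial conditions are
\begin{equation}\label{data}
u(0,\cdot)=u_0\in C(\R;[0,1])\setminus\{0\},\qquad a(0,\cdot)\equiv a_0\in(0,1).
\end{equation}
The model is due to Kanarek and Webb \cite{KW}. The density $u$ of an introduced species diffuses, and its growth rate is negative below the Allee threshold $a^2$. The mean trait $a$ diffuses too, is transported by gene flow (see \cite{KB}), and is lowered by selection wherever $u<1$. The parameter $\varepsilon$ measures the genetic variance.

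For $\varepsilon=0$ the threshold is frozen and $u$ solves a scalar bistable equation. Small populations then die out, while large ones invade if $a_0^2<\frac12$; see Fife and McLeod \cite{FM}, and Zlato\v{s} \cite{Z} and Du and Matano \cite{DM} for the sharp transition between the two outcomes. If the threshold is zero, on the other hand, every nontrivial population invades. This is the {\it hair trigger effect} of Aronson and Weinberger \cite{AW}, a counterpart of the blow-up theorem of Fujita \cite{F}.

The simulations of \cite{KW} indicate that evolution can save a population that would otherwise disappear. Alfaro and Ducrot \cite{AD} proved this for all data \eqref{data}, and theirs is the only proof we know of. Its core is a hair trigger theorem for bistable equations with a decaying threshold. That theorem is obtained from a Dirichlet energy, the self-similar asymptotics of the heat equation, a compactness argument, and the invasion theorems of \cite{AW} and \cite{FM}. A second compactness argument and a second use of \cite{FM} then give invasion for \eqref{pb}. (A different model, in which the threshold is an independent variable, is studied in \cite{AGHR}.) Our purpose is to prove the theorem of \cite{AD} directly, with none of these ingredients.

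\section{Main results}\label{s:results}

We use the same notion of solution as \cite{AD}.

\begin{definition}\label{def-sol}
A solution of \eqref{pb}--\eqref{data} is a pair of functions $u,a\in C^{1,2}((0,+\infty)\times\R)$ that satisfy \eqref{pb}, obey the bounds $0<u\leq1$ and $0<a\leq a_0$, and converge locally uniformly to $u_0$ and $a_0$ as $t\to0^+$.
\end{definition}

The long time results below concern an arbitrary solution, and their proofs do not rely on the next theorem. We include it for completeness. Existence, with $\|a(t,\cdot)-a_0\|_\infty=O(t)$, is proved in \cite{AD} by regularisation, and uniqueness is left open there.

\begin{theorem}[Well-posedness]\label{th-wp}
Problem \eqref{pb}--\eqref{data} has exactly one solution. It satisfies $a_0e^{-\varepsilon t}\leq a(t,x)\leq a_0$ for $t>0$ and $x\in\R$.
\end{theorem}

Here is the main theorem of \cite{AD}.

\begin{theorem}[Evolutionary rescue]\label{th-rescue}
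Every solution of \eqref{pb}--\eqref{data} satisfies
\begin{equation}\label{persistence}
\limsup_{t\to+\infty}\,\sup_{x\in\R}u(t,x)=1.
\end{equation}
If $a_0^2<\frac12$, then in addition
\begin{equation}\label{invasion}
u(t,\cdot)\to1\quad\text{locally uniformly in $\R$ as $t\to+\infty$.}
\end{equation}
\end{theorem}

For localized populations, which are the ones of interest in \cite{KW}, a few more lines remove the restriction on $a_0$. This appears to be new. We do not decide whether \eqref{invasion} holds for all $u_0$ when $a_0^2\geq\frac12$.

\begin{theorem}[Invasion for every initial threshold]\label{th-loc}
If $u_0(x)\to0$ as $|x|\to+\infty$, then \eqref{invasion} holds for every $a_0\in(0,1)$.
\end{theorem}

The proof of \eqref{persistence} starts as in \cite{AD}: if $u\leq1-\delta$ at large times, then $a$ decays exponentially. The simplification comes from using the bound $u\leq 1-\delta$ a second time, in the equation for $u$. After an integrating factor, $u$ becomes a bounded positive supersolution of $w_t=w_{xx}+cw^2$, and a few lines show that no such function exists. Thus no hair trigger theorem is needed. The use of blow-up to push a solution towards $1$ is classical for scalar monostable equations; see \cite{AW} and \cite{A}. For \eqref{invasion} we keep the plan of \cite{AD}, which is to find a long interval where $u$ is close to $1$ and let it spread, but we carry out both steps by explicit formulas.

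Section \ref{s:scalar} contains three elementary lemmas, and Section \ref{s:rescue} applies them to \eqref{pb}. The whole proof of Theorem \ref{th-rescue} consists of Section \ref{s:scalar}, the identities \eqref{uv} and subsection \ref{ss:rescue}.

\section{Scalar differential inequalities}\label{s:scalar}

We write $\Lc=\partial_t-\partial_{xx}$ and $\Gamma_t(x)=(4\pi t)^{-1/2}e^{-x^2/(4t)}$. Let $s\geq0$, and let $z$ be continuous on $[s,+\infty)\times\R$, bounded on each strip $[s,T]\times\R$, and $C^{1,2}$ for $t>s$. The weak maximum principle states that, for any constant $C\geq0$,
\begin{equation}\label{mp}
\Lc z\geq-C|z|\quad\text{and}\quad z(s,\cdot)\geq0\qquad\Longrightarrow\qquad z\geq0.
\end{equation}
(Otherwise, for small $\eta>0$, the function $e^{-(C+1)t}z+\eta(x^2+2t)$ has a negative minimum over some strip, at a point where $t>s$ and $z<0$. Its image under $\Lc$ is positive there, which is impossible.) In particular, if $z\geq0$ and $|\Lc z|\leq z$, then \eqref{mp} applied to the differences gives
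\begin{equation}\label{sandwich}
e^{-\tau}\,\Gamma_\tau*z(s,\cdot)\leq z(s+\tau,\cdot)\leq e^{\tau}\,\Gamma_\tau*z(s,\cdot),\qquad\tau>0.
\end{equation}

The first lemma is a case of Fujita's theorem \cite{F}. We prove it by the eigenfunction method of Kaplan \cite{K}.

\begin{lemma}[Blow-up]\label{lem-blowup}
Let $c>0$. No bounded positive function $w\in C^{1,2}([t_0,+\infty)\times\R)$ satisfies $\Lc w\geq cw^2$.
\end{lemma}

\begin{proof}
Suppose that $w$ does. For $0<\lambda\leq1$, consider the probability density $\varphi(x)=\frac\lambda2\cos(\lambda x)$ on $I=(-\frac{\pi}{2\lambda},\frac{\pi}{2\lambda})$, and let $m(t)=\int_Iw(t,x)\varphi(x)\,\d x$. Integrating by parts twice gives $\int_Iw_{xx}\varphi\geq-\lambda^2m$, because the boundary terms are nonnegative. Also $\int_Iw^2\varphi\geq m^2$ by the Cauchy--Schwarz inequality. Hence
\[
m'\geq(cm-\lambda^2)m.
\]
Since $m(t_0)\geq\frac\lambda4\int_{-1}^1w(t_0,x)\,\d x$, we can choose $\lambda$ so small that $\gamma:=cm(t_0)-\lambda^2>0$. Then $m$ increases and $m'\geq\gamma m$. This contradicts $m\leq\sup w$.
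\end{proof}

The second lemma is an elementary case of the parabolic Harnack inequality \cite{M}. Bounds of the type \eqref{sandwich} serve a similar purpose in \cite{AGHR}.

\begin{lemma}[Harnack inequality]\label{lem-harnack}
Let $w\in C^{1,2}((0,+\infty)\times\R)$ be bounded and nonnegative, with $|\Lc w|\leq w$. Then
\[
w(t+1,y)\leq\sqrt2\,e^{3+(x-y)^2/4}\,w(t+2,x),\qquad t>0,\ x,y\in\R.
\]
\end{lemma}

\begin{proof}
The inequality $(x-\xi)^2\leq2(x-y)^2+2(y-\xi)^2$ gives
\[
\Gamma_1(y-\xi)\leq\sqrt2\,e^{(x-y)^2/4}\,\Gamma_2(x-\xi).
\]
Integrate against $w(t,\xi)\,\d\xi$. Then use the upper bound in \eqref{sandwich} with $\tau=1$ and the lower bound with $\tau=2$.
\end{proof}

The third lemma is a version, for the cubic, of the classical fact that large data spread \cite{AW,FM}. As in \cite{FM}, the subsolution is a lowered pair of diverging fronts. Its closed form is suggested by the exact two-front solutions of Kawahara and Tanaka \cite{KT}. The extra term $-k^2/2$ is needed only for Theorem \ref{th-loc}.

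\begin{lemma}[Spreading]\label{lem-spread}
Let $0\leq\theta<\frac12$. Define $k>0$ and $R>0$ by $\theta+3k=\frac12$ and $\cosh(R/\sqrt2)=k^{-2}$. Let $u\in C^{1,2}([t_0,+\infty)\times\R)$ take values in $[0,1]$ and satisfy
\begin{equation}\label{super}
\Lc u\geq G(u):=(1-u)\Big(u(u-\theta)-\frac{k^2}2\Big).
\end{equation}
If $u(t_0,\cdot)\geq1-k$ on an interval of length $2R$, then $u(t,\cdot)\to1$ locally uniformly as $t\to+\infty$.
\end{lemma}

\begin{proof}
After a translation, $t_0=0$ and the interval is $[-R,R]$. Set
\[
H=ke^{-kt}\cosh\frac{x}{\sqrt2},\qquad q=\frac1{1+H},\qquad V=(1+k)q-k=\frac{1-kH}{1+H}.
\]
Then $-k<V<1$, and $V(t,\cdot)\to1$ locally uniformly. Moreover $V(0,\cdot)\leq1-k$ on $\R$ and $V(0,x)\leq0$ for $|x|\geq R$, so that $V(0,\cdot)\leq u(0,\cdot)$.

We have $H_t=-kH$, $H_{xx}=\frac12H$ and $2H_x^2=H^2-k^2e^{-2kt}\geq H(H-k)$. Since $Hq=1-q$,
\[
\Lc q=\Big(k+\frac12\Big)Hq^2-2H_x^2q^3\leq Hq^2\Big(k-\frac12+(1+k)q\Big)=Hq^2(V-\theta-k).
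\]
As $(1+k)Hq=1-V$, this reads $\Lc V\leq(1-V)\,q\,(V-\theta-k)$. Substituting $q=\frac{V+k}{1+k}$, we find
\[
V(V-\theta)-q(V-\theta-k)=\frac{k}{1+k}\big(V^2+\theta(1-V)+k\big)\geq\frac{k^2}2.
\]
Therefore $\Lc V\leq G(V)$. Since $G$ is Lipschitz on $[-k,1]$, \eqref{mp} applies to $u-V$ and gives $V\leq u\leq1$.
\end{proof}

\section{Evolutionary rescue}\label{s:rescue}

As in the existence proof of \cite{AD}, we use the unknown $v=au$. Since $\Lc(au)=a\Lc u+u\Lc a-2a_xu_x$, the gene flow term cancels. For $u>0$, system \eqref{pb} is thus equivalent to
\begin{equation}\label{uv}
\Lc u=gu,\qquad\Lc v=\big(g-\varepsilon(1-u)\big)v,\qquad\text{where }g=(u-a^2)(1-u).
\end{equation}
Note that $|g|\leq1$ when $u$ and $a$ lie in $[0,1]$.

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{th-wp}]
System \eqref{uv} reads $\Lc(u,v)=F(u,v)$, with
\[
F(u,v)=(1-u)\Big(u^2-\frac{v^2}{u},\ uv-\frac{v^3}{u^2}-\varepsilon v\Big),\qquad F(0,0)=0.
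\]
On the triangle $\{0\leq v\leq u\leq1\}$ the map $F$ is continuous, with bounded derivatives off the origin, so it is Lipschitz. Extend it to $\R^2$ by $F(u,v)=F(\bar u,\bar v)$, where $\bar u$ is the point of $[0,1]$ closest to $u$, and $\bar v$ is the point of $[0,\bar u]$ closest to $v$. The extension is bounded and Lipschitz. By standard theory (Picard iteration in Duhamel's formula and regularity of heat potentials \cite[Chapter 1]{Fr}), the system $\Lc(u,v)=F(u,v)$ with data $(u_0,a_0u_0)$ has exactly one classical solution that is continuous up to $t=0$ and bounded on each strip $[0,T]\times\R$. Any solution of \eqref{pb}--\eqref{data} yields such a pair $(u,au)$, which proves uniqueness.

Conversely, let $(u,v)$ be this pair. Since $|\Lc u|\leq\min(|u|,|1-u|)$, \eqref{mp} gives $0\leq u\leq1$, and then \eqref{sandwich} gives $u>0$ for $t>0$. Let $\beta=a_0e^{-\varepsilon t}$, and define $g$ with $\bar v/u$ in place of $a$. Since $a_0u$ and $\beta u$ lie in $[0,u]$, they are at least as close to $\bar v$ as to $v$. Hence
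\begin{align*}
\Lc(a_0u-v)&\geq g\,(a_0u-\bar v)\geq-|a_0u-v|,\\
\Lc(v-\beta u)&\geq(g-\varepsilon)(\bar v-\beta u)\geq-(1+\varepsilon)|v-\beta u|.
\end{align*}
By \eqref{mp}, $\beta u\leq v\leq a_0u$. So $\bar v=v$, and $(u,v/u)$ is a solution with the stated bounds.
\end{proof}

\subsection{Persistence and invasion}\label{ss:rescue}

\begin{proof}[Proof of Theorem \ref{th-rescue}]
\textbf{First step: persistence.} If \eqref{persistence} fails, there are $\delta>0$ and $t_0>0$ such that $u\leq1-\delta$ for $t\geq t_0$. Let $b(t)=e^{-\varepsilon\delta(t-t_0)}$ and $z=(b-a)u$. Then $z(t_0,\cdot)\geq0$ and, by \eqref{uv},
\[
\Lc z=gz-\varepsilon\delta bu+\varepsilon(1-u)au\geq(g-\varepsilon\delta)z,\qquad t\geq t_0.
\]
So $a\leq b$ by \eqref{mp}, and consequently
\[
\Lc u=(1-u)u^2-(1-u)a^2u\geq\delta u^2-b^2u,\qquad t\geq t_0.
\]
Let $B(t)=\int_{t_0}^tb^2$, so that $0\leq B\leq1/(2\varepsilon\delta)$. The function $w=e^Bu$ is bounded and positive, and
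\[
\Lc w\geq\delta e^{-B}w^2\geq\delta e^{-1/(2\varepsilon\delta)}w^2.
\]
This contradicts Lemma \ref{lem-blowup}.

\smallskip
\noindent\textbf{Second step: invasion.} By \eqref{persistence}, there are $t_n\to+\infty$ and $x_n\in\R$ with $u(t_n+1,x_n)\to1$. Since $|\Lc(1-u)|\leq1-u$, Lemma \ref{lem-harnack} applies to $1-u$ and gives
\begin{equation}\label{plateau}
\min_{|y-x_n|\leq R}u(t_n,y)\to1\quad\text{as $n\to+\infty$, for every $R>0$.}
\end{equation}
If $a_0^2<\frac12$, then \eqref{super} holds with $\theta=a_0^2$, because $a\leq a_0$. Lemma \ref{lem-spread}, started at time $t_n$ with $n$ large, gives \eqref{invasion}.
\end{proof}

\subsection{Localized populations}

The computation below is of the general relative entropy type \cite{MMP}: we differentiate $u$ times a convex function of $v/u$.

\begin{proof}[Proof of Theorem \ref{th-loc}]
Let $p=\max(2,1/\varepsilon)$. From \eqref{pb},
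\[
\Lc(ua^p)=ua^p(1-u)(u-a^2-p\varepsilon)-p(p-1)ua^{p-2}a_x^2\leq0.
\]
By \eqref{mp}, we have $(ua)^p\leq ua^p\leq\Gamma_t*u_0$. The right-hand side tends to $0$ uniformly as $t\to+\infty$, because $u_0$ vanishes at infinity. So $ua^2\leq\frac1{72}$ on $\R$ for all large $t$, and then
\[
\Lc u=(1-u)(u^2-ua^2)\geq(1-u)\Big(u^2-\frac1{72}\Big).
\]
This is \eqref{super} with $\theta=0$ and $k=\frac16$. Since \eqref{plateau} was proved for every $a_0\in(0,1)$, Lemma \ref{lem-spread} again gives \eqref{invasion}.
\end{proof}

\end{document}
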